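# Exact Calibration of Planar Ising Models by Propagation across Faces

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the inverse Ising problem without local fields, on planar graphs and at arbitrary temperature. Furtlehner, Han, Lasgouttes and Martin showed that it is tractable, by iterative optimization, on graphs whose dual factor graph is singly connected. Later methods cover all planar graphs, but they remain iterative and choose the graph heuristically. We give three exact procedures, valid on every planar graph whatever its degrees. The first uses only pair correlations. For generic couplings of arbitrary signs it returns the model in $O(N^2)$ algebraic operations, and on Bethe-dual graphs it takes $O(N)$ operations for all couplings. The second is a closed-form correction to the Bethe couplings, which involves four spins and costs $O(N)$. The third recovers an unknown planar graph and its couplings in $O(N^5)$ operations from correlations of order two and four. The last two apply to all ferromagnets and to generic spin glasses.

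## 1 Introduction

The inverse Ising problem asks for the couplings, and possibly the graph, of a model of $N$ spins whose low-order correlations are given. On a tree the Bethe formula answers it link by link. We ask how much of this explicit solution survives on a planar graph with arbitrarily many loops and strong couplings.

Previous work can be grouped as follows.

- Bethe-type inversions [2] are exact on trees. Their loop-corrected versions [3] are still approximate on general planar graphs.
- For zero-field *Bethe-dual* models, a subclass of planar models, Furtlehner et al. [1] compute the partition function in $O(N)$ operations and the linear response in $O(N^2)$. The couplings are then sought by gradient descent.
- On any planar graph the partition function costs $O(N^{3/2})$ operations [4, 5]. Johnson et al. [4] approximate the couplings by Newton's method, at $O(N^3)$ per iteration, or $O(N^{3/2})$ per gradient evaluation. They select the graph with a greedy heuristic, which they show can miss the true model.
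- On general graphs, inversion from sufficient statistics is hard [6], although for ferromagnets the likelihood can be approximated by a randomized algorithm [10]. Local estimators [7, 8] need full samples. Jayakumar et al. [9] reach accuracy $\epsilon$ from moments of order $O(\gamma+\log 1/\epsilon)$, where $\gamma=\max_u\sum_v|J_{uv}|$, in time $N^{O(\gamma+\log 1/\epsilon)}$.
- Galashin and Pylyavskyy [11] reconstruct ferromagnets exactly from boundary correlations, on the special class of reduced graphs in a disk.

We replace optimization by exact reconstruction on all planar graphs. With pair correlations as input, the whole solution has the same order of cost as one linear response computation of [1], and a lower order than one Newton step of [4]. When the graph is unknown, moments of order four suffice, with no bound on degrees or on $\gamma$.

The correlation identities we use are classical. They are the quadratic identities of Perk [12] and McCoy and Wu [13], and the Pfaffian relation of Groeneveld, Boel and Kasteleyn [14]. We rederive them by the random current method of [15, 16]. The new part is their use to determine couplings and faces, together with the proofs that the resulting equations single out the true model.

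Section 2 fixes the notation and reduces the problem to 4-connected graphs. Section 3 treats pair correlations, Section 4 the closed formula, and Section 5 the selection of the graph.

## 2 Preliminaries

### 2.1 Inverse Ising problem

Let $G=(V,E)$ be a simple planar graph with $N$ vertices, and
$$\mathcal P(s)=\frac1{Z(J)}\exp\Bigl(\sum_{uv\in E}J_{uv}s_us_v\Bigr),\qquad s\in\{-1,1\}^V .$$
We write $\chi_{uv}=\langle s_us_v\rangle$, with $\chi_{uu}=1$, and $\chi_{uvab}=\langle s_us_vs_as_b\rangle$. For an edge $e$ we set $S_e=\sinh 2J_e$ and $C_e=\cosh 2J_e$. The data are exact correlations of $\mathcal P$. Odd moments vanish, so correlations of order two and four determine all marginals of at most five spins.

As a function of couplings on all pairs,
$$\mathcal L(J')=\log Z(J')-\sum_{u<v}J'_{uv}\chi_{uv}\tag{2.1}$$
is strictly convex and minimal at $J$. It can be evaluated in $O(N^{3/2})$ operations when $J'$ has planar support [5]. It therefore identifies the true model within any list of planar candidates that contains it.

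**Conventions.** A *ferromagnet* has $J_e>0$ on every edge. A statement holds for *generic* $J$ if it holds outside the zero set of a nonzero real analytic function on $\mathbb R^E$, depending only on $G$. Such a set is closed and has measure zero. Finitely many generic conditions can be imposed at once.

An operation is an arithmetic operation, a comparison, an exponential, a logarithm, or the extraction of the real roots of a polynomial of bounded degree. When $G$ is given, we do not count its embedding and splitting. These take polynomial time and do not involve the data.

**Plane graphs.** We use three standard properties of a 3-connected plane graph.

- (P1) Each face is bounded by an induced cycle whose removal leaves a connected graph [18].
- (P2) Two distinct faces with two common vertices meet exactly in the edge joining them.
- (P3) The dual graph is simple and 3-connected.

**At most four spins.** When the whole distribution is known, the couplings are Fourier coefficients of $\log\mathcal P$. Pair correlations give the distribution directly for three spins or fewer. For four spins,
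$$16\,\mathcal P(s)=1+\sum_{i<j}\chi_{ij}s_is_j+m\,s_1s_2s_3s_4,$$
and $m$ is fixed by $\sum_s s_1s_2s_3s_4\log\mathcal P(s)=0$. The left side is strictly increasing in $m$ on the interval where $\mathcal P>0$. After exponentiation the equation is polynomial, of degree at most four. Such models are thus solved from pair correlations in $O(1)$ operations.

### 2.2 Products of correlations

View $n\in\mathbb N^E$ as a multigraph on $V$ with $n_e$ labelled copies of $e$. Let $\partial n$ be its set of odd vertices, $\nu(n)$ its cyclomatic number, and $w(n)=\prod_eJ_e^{n_e}/n_e!$. Expanding the exponential gives
$$Z_A:=2^{-N}Z\,\Bigl\langle\prod_{v\in A}s_v\Bigr\rangle=\sum_{\partial n=A}w(n).$$
In a product $Z_AZ_B$, the multigraph $n$ is counted once for each subgraph $k\subset n$ with $\partial k=B$. Hence
$$Z_AZ_B=\sum_{\partial n=A\triangle B}w(n)\,2^{\nu(n)}\,\mathbf 1\{\text{each component of $n$ contains an even number of vertices of }B\}.\tag{2.2}$$
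These series converge absolutely for all real $J$.

For example, $Z_\emptyset Z_{ab}-Z_{ax}Z_{bx}$ is the sum of $w(n)2^{\nu(n)}$ over those $n$ with $\partial n=\{a,b\}$ in which $x$ is not connected to $a$. Merging a vertex set $W$ into the single vertex $x$ gives, for a ferromagnet,
$$\operatorname{Cov}(s_a,s_b\mid s_W=+)>0\iff a,b\text{ are connected in }G-W.\tag{2.3}$$
The same holds for $W=\emptyset$. If $W$ separates $a$ from $b$, the covariance vanishes for every $J$.

### 2.3 Splitting along small separators

Suppose that $N\ge5$ and that a smallest vertex separator $W$ has size at most three. Let $B$ be a component of $G-W$, and put $V_1=B\cup W$ and $V_2=V\setminus B$.

A positive even function of at most three spins is an Ising weight. The marginal on $V_i$ is therefore a zero-field model on the graph $G_i$ obtained from $G[V_i]$ by making $W$ a clique. Since $\mathcal P\,\mathcal P_W=\mathcal P_{V_1}\mathcal P_{V_2}$, the couplings of the marginals satisfy
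$$J=J^{V_1}+J^{V_2}-J^{W}.\tag{2.4}$$

By minimality of $W$, each component of $G-W$ is adjacent to all of $W$. This has three consequences.

1. *$G_i$ is planar.* Contract one component outside $V_i$ to a vertex, delete the others, and replace the resulting star by a clique.
2. *A ferromagnet gives ferromagnets.* Consider the model formed by the edges with an end outside $V_i$. The coupling it induces between two spins of $W$ has the sign of their covariance given the rest of $W$. This is positive by (2.3).
3. *Generic couplings give generic couplings.* It suffices that the image of the analytic map $J\mapsto J^{V_i}$ has an interior point. The couplings of $G[V_i]$ are free. Outside $V_i$, keep only a path or a tripod joining the vertices of $W$. For a tripod the induced correlations are $t_1t_2,t_1t_3,t_2t_3$, with arbitrary $t_j\in(-1,1)$, and they cover an open set. The case of a path is immediate.

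Repeating the splitting produces *pieces* that have at most four vertices or are 4-connected. By induction there are at most $\max(N-4,0)$ splittings, so the pieces have total size $O(N)$. By (2.4), it is enough to solve each piece.

**Bethe-dual graphs.** Fix a cycle basis, and group into classes the edges lying in the same nonempty set of basis cycles. The graph is Bethe-dual [1] if, for some basis, the incidence graph between cycles and classes is a forest. We show that it then contains no subdivision of $K_4$.

Attach to each class a leaf holding its edges. Suppose there is a subdivision of $K_4$, and mark one edge on each of its six paths. The marks lie in distinct classes, since any two are distinguished by a cycle. Choose a cycle or class $t$ whose removal leaves at most three marks in each component of the forest. Some union of these components holds two or three marks. Let $X$ be the set of edges it holds.

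For a basis cycle $c$, the boundary $\partial(c\cap X)$ is empty unless $c=t$ or $c$ contains the class $t$. In the latter case it is $\emptyset$ or $\partial t$. The map $F\mapsto\partial(F\cap X)$ on the cycle space thus has rank at most one over $\mathbb F_2$.

Now restrict this map to the three-dimensional cycle space of the subdivision. A cycle in the kernel lies inside $X$ or is disjoint from it. A split of the edges of $K_4$ into $2+4$ or $3+3$ leaves at most one such cycle. The rank is then at least two, a contradiction.

Bethe-dual graphs are therefore series-parallel, which confirms the expectation in [1] that they must be planar. They split along separators of size at most two, and have no 4-connected piece.

## 3 Propagation of couplings from pair correlations

### 3.1 A quadratic identity

Let $G$ be a connected plane graph. For faces $f,g$, take a dual path $\gamma$ from $f$ to $g$, and let $J^\gamma$ be $J$ with the signs reversed on the edges crossed by $\gamma$. The disorder correlation [17] is
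$$T(f,g)=Z(J^\gamma)/Z(J)>0 .$$
It does not depend on $\gamma$, since two choices differ by flipping a set of spins. It is symmetric, and $T(f,f)=1$. For the two faces of an edge $e$,
$$T(g,h)=C_e-\chi_eS_e.\tag{3.1}$$
For a ferromagnet, Kramers–Wannier duality identifies $T$ with the correlation matrix of the dual ferromagnet, whose couplings satisfy $e^{-2J_e^*}=\tanh J_e$.

Let $\varepsilon=(a\to b)$ have left face $f$ and right face $f'$. Let a different edge $e=(x\to y)$ have left face $g$ and right face $h$. Put
$$D(\varepsilon,e)=\chi_{ax}\chi_{by}-\chi_{ay}\chi_{bx}.$$
Perk's identity [12] reads
$$T(f,h)T(f',g)-T(f,g)T(f',h)=S_\varepsilon S_e\,D(\varepsilon,e).\tag{3.2}$$

*Proof.* By (2.2), $Z_\emptyset^2D$ is the sum of $\pm w(n^\circ)2^{\nu(n^\circ)}$ over multigraphs $n^\circ$ with $\partial n^\circ=\{a\}\triangle\{b\}\triangle\{x\}\triangle\{y\}$ in which $a$ and $b$ are disconnected. The sign is $+$ if $a$ is connected to $x$, and $-$ if $a$ is connected to $y$. These multigraphs contain no copy of $\varepsilon$ or $e$.

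For the left side, use the paths $\gamma+e$, $\gamma+\varepsilon$, $\gamma$ and $\gamma+\varepsilon+e$. After multiplication by $Z_\emptyset^2$ it becomes
$$-2\sum_{\partial n=\emptyset,\ n_e\text{ odd}}w(n)(-1)^{n(\gamma)}\sum_{k\subset n,\ \partial k=\emptyset}(-1)^{k_\varepsilon+k_e},$$
where $n(\gamma)$ counts the edges of $n$ crossed by $\gamma$. The inner sum is a character sum over the cycle space of $n$. It equals $2^{\nu(n)}$ if the copies of $\varepsilon$ and $e$ together form a cut of $n$, and is zero otherwise. In the first case $n_\varepsilon$ is odd as well. Deleting these copies gives exactly the multigraphs $n^\circ$ above, and $\nu(n)=\nu(n^\circ)+n_\varepsilon+n_e-1$. Summing over odd $n_\varepsilon,n_e$ gives
$$-S_\varepsilon S_e\sum_{n^\circ}w(n^\circ)\,2^{\nu(n^\circ)}(-1)^{n(\gamma)}.$$

It remains to find the sign. In $n^\circ$ choose two paths, in different components, joining $a$ and $b$ to the ends of $e$. With $\varepsilon$ and $e$ they form a cycle $\Omega$. The faces $f$ and $g$ lie on opposite sides of $\Omega$ exactly when $a$ is joined to $x$.

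Modulo two, $n-\Omega$ is a sum of cycles of $n^\circ$. Each of them misses one of the two paths. That path runs from a vertex of $f$ to a vertex of $g$, so the cycle does not separate $f$ from $g$. Hence $n(\gamma)$ is odd exactly when $a$ is joined to $x$, and (3.2) follows. ∎

### 3.2 The one-link equation

Let $G$ now be 3-connected. Suppose the couplings are known on a set $K$ of edges that is connected in the dual graph and contains all edges at some vertex $u$. Call a face *reached* if it borders an edge of $K$, and suppose $T$ is known between reached faces. We add to $K$ an edge $e$ whose left face $g$ is reached. Let $h$ be its right face.

If $h$ is also reached, (3.2) gives $S_e$ from any $\varepsilon\in K$ with $S_\varepsilon D(\varepsilon,e)\ne0$. This condition is generic. Indeed, by Menger's theorem two disjoint paths join the ends of $\varepsilon$ to those of $e$. When the couplings tend to infinity on these paths and to zero elsewhere, $D\to\pm1$.

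Suppose $h$ is not reached, and put $\theta=\tanh 2J_e$. Dividing (3.2) by $T(f,g)T(f',g)$ gives the increment of $T(\cdot,h)/T(\cdot,g)$ across each $\varepsilon\in K$. Its value at $g$ is given by (3.1). For every reached face $f$ we obtain
$$T(f,h)=C_e\,T(f,g)\bigl(1+\theta\,q(f)\bigr),\tag{3.3}$$
where
$$q(g)=-\chi_e,\qquad q(f)-q(f')=\frac{S_\varepsilon D(\varepsilon,e)}{T(f,g)T(f',g)}.$$
The function $q$ involves only known quantities, and is computed along a spanning tree in $O(N)$ operations. The only unknown is $\theta$.

Let $v$ be an end of $e$. Let $e^+$ be the other edge of $h$ at $v$, oriented with $h$ on its left, and let $h'$ be its right face. Number the edges leaving $u$ cyclically as $e_1,\dots,e_d$, with $e_i$ having left face $f_i$ and right face $f_{i-1}$. Define the polynomial
$$\Phi_u(t)=\sum_{i=1}^d\frac{S_{e_i}D(e_i,e^+)}{T(f_{i-1},g)\,T(f_i,g)}\prod_{j\ne i-1,i}\bigl(1+t\,q(f_j)\bigr).\tag{3.4}$$
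Its coefficients are known, and its degree is at most $d-2$.

To analyse it, set for every face
$$X(f)=\frac{T(f,g)}{T(f,h)},\qquad Y(f)=\frac{T(f,h')}{T(f,h)},$$
and write $X_i,Y_i$ for the values at $f_i$. By (3.2),
$$S_{e^+}S_{e_i}D(e_i,e^+)=T(f_{i-1},h)T(f_i,h)\,(Y_i-Y_{i-1}).$$
By (3.3), $1+tq=(\alpha+\beta X)/(C_eX)$, with $\alpha=t/\theta$ and $\beta=(1-t/\theta)C_e$. Therefore
$$S_{e^+}C_e^{\,d-2}\Bigl(\prod_jX_j\Bigr)\Phi_u(t)=\beta^{d-2}A_u(-\alpha/\beta),\tag{3.5}$$
where
$$A_u(\xi)=\sum_i(Y_i-Y_{i-1})\prod_{j\ne i-1,i}(X_j-\xi).$$

The coefficient of $\xi^{d-2}$ in $A_u$ telescopes to zero, so $\Phi_u(\theta)=0$. If $A_u$ has degree exactly $d-3$ and $S_eS_{e^+}\neq0$, then $\theta$ is a simple root. The other roots are mapped to roots of $A_u$ by the injective map $t\mapsto-\alpha/\beta$, which does not depend on $u$.

### 3.3 Selecting the root

We show that a second vertex removes the spurious roots. The coefficients of $A_u$ are analytic on $\mathbb R^E$, so it suffices to prove each non-vanishing condition for one ferromagnet.

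**A convex drawing of the dual graph.** Consider a ferromagnet on a 3-connected plane graph, with consecutive faces $g,h,h'$ at a vertex $v$ and $X,Y$ as above. Let $w$ be the other end of $e$. Take a face $f\notin\{g,h,h'\}$. For an edge $\varepsilon=(a\to b)$ with $f$ on its left and $f_\varepsilon$ on its right, (3.2) reads
$$\kappa_\varepsilon\bigl(X(f_\varepsilon)-X(f)\bigr)=\pm S_e\Bigl(\frac{\chi_{bw}}{\chi_{bv}}-\frac{\chi_{aw}}{\chi_{av}}\Bigr),\qquad \kappa_\varepsilon=\frac{T(f,h)T(f_\varepsilon,h)}{S_\varepsilon\chi_{av}\chi_{bv}}>0 .$$
The sign depends only on $e$, so the right side sums to zero around $f$. The same computation with $e^+$ applies to $Y$, with the same weights $\kappa_\varepsilon$. The point $(X,Y)(f)$ is thus a strict convex combination of its dual neighbours. The points attached to $g,h,h'$ are not collinear, because the correlation matrix $T$ is positive definite.

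Tutte's theorem [18], in its weighted form [19], states the following. Place the outer face of a 3-connected planar graph on a strictly convex polygon, and every other vertex at a strict convex combination of its neighbours. Then the drawing is an embedding with strictly convex faces.

Apply it to the dual graph with outer face $ghh'$, adding the edge $gh'$ if necessary. For every $u\ne v$, the points $(X_i,Y_i)$ are then the vertices of a strictly convex polygon $\Pi_u$.

**Location of the spurious roots.** Along the $i$-th side of $\Pi_u$,
$$\int\frac{dY}{(X-\xi)^2}=\frac{Y_i-Y_{i-1}}{(X_{i-1}-\xi)(X_i-\xi)} .$$
For complex $\xi$ outside the interval $I$ spanned by the $X_i$, Green's formula then gives
$$A_u(\xi)=\pm2\prod_j(X_j-\xi)\iint_{\Pi_u}\frac{dX\,dY}{(X-\xi)^3}.\tag{3.6}$$

Letting $\xi\to\infty$ shows that $A_u$ has degree exactly $d-3$, with leading coefficient $\pm2\operatorname{area}(\Pi_u)$. Next suppose that $|\xi-X_1|>3|I|$. The argument of $(X-\xi)/(X_1-\xi)$ is then less than $\pi/6$ in absolute value throughout $\Pi_u$, so the integral cannot vanish. Thus **all roots of $A_u$ lie within $3|I|$ of $X_1$.**

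Multiply the couplings at $u$ by $\eta$, and let $\eta\to0$. The faces at $u$ merge into one face $F$ of $G-u$. The interval $I$, and with it all roots of $A_u$, converges to the value $X(F)$ computed in $G-u$.

**Two non-adjacent vertices.** Let $G$ be 4-connected, and let $u,u'$ be non-adjacent vertices not on $h$. We claim that $A_u$ and $A_{u'}$ have no common root for some ferromagnet.

We first note that, in a 2-connected plane graph, $X(F_1)-X(F_2)$ is not identically zero for distinct faces $F_1,F_2$. It is a positive multiple of
$$T(F_1,g)T(F_2,h)-T(F_2,g)T(F_1,h).$$
The dual graph is 2-connected, so two disjoint dual paths join $\{F_1,F_2\}$ to $\{g,h\}$. The expression tends to $\pm1$ when the dual couplings tend to infinity on these paths and to zero elsewhere.

The graph $G-u$ is 3-connected and contains $e$, $e^+$ and all edges at $u'$. By the limit $\eta\to0$, it suffices to find a ferromagnet on $G-u$ with $A_{u'}(X(F))\ne0$. There are two cases.

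- *$F$ is a face at $u'$*, say the $k$-th. With $X_j,Y_j$ now referring to the faces at $u'$,
$$A_{u'}(X_k)=\bigl[(Y_k-Y_{k-1})(X_{k+1}-X_k)-(Y_{k+1}-Y_k)(X_k-X_{k-1})\bigr]\prod_{j\ne k-1,k,k+1}(X_j-X_k).$$
The bracket is nonzero because $\Pi_{u'}$ is strictly convex. The other factors are nonzero analytic functions by the preceding remark. Their product is therefore nonzero for some ferromagnet.
- *$F$ is not a face at $u'$.* Let $F'$ be the face replacing $u'$ in the 2-connected graph $G-u-u'$. Choose a ferromagnet on this graph with $X(F)\ne X(F')$, and let the couplings at $u'$ tend to zero. All roots of $A_{u'}$ tend to $X(F')$, so eventually none equals $X(F)$.

This proves the claim. The leading coefficients of $A_u$ and $A_{u'}$, and their resultant, are therefore nonzero analytic functions. By (3.5), for generic $J$ of arbitrary signs,
$$\gcd(\Phi_u,\Phi_{u'})=t-\tanh 2J_e.\tag{3.7}$$

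### 3.4 The starting point

Fabrici and Jendrol' [20] proved that a 3-connected planar graph with a path on $k$ vertices has such a path whose vertices all have degree at most $5k$. Take $k=4$. A 4-connected planar graph contains no $K_4$, so two vertices $u,u'$ of the path are non-adjacent. Let $K_0$ be the set of edges incident to the path. It has at most 80 elements and is connected in the dual graph.

At $u$, take as unknowns the $d$ couplings $J_{e_i}$ and the $\binom d2$ numbers $T_{ij}=T(f_i,f_j)$. Impose (3.1) for each $e_i$, and (3.2) for each pair $e_i,e_j$. This is a square system of bounded size, which becomes polynomial in the $e^{2J_{e_i}}$ and the $T_{ij}$ once denominators are cleared.

For generic $J$ its Jacobian is nonsingular at the true solution. By analyticity it suffices to check this when the couplings at $u$ are nonzero and all others vanish. There $T_{ij}=1$, $D(e_i,e_j)=0$ and $\chi_{e_i}=\tanh J_{e_i}$. Linearizing (3.2) at fixed data gives
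$$M_{ij}:=\delta T_{i,j-1}+\delta T_{i-1,j}-\delta T_{ij}-\delta T_{i-1,j-1}=0\qquad(i\ne j).$$
The sum of $M_{ij}$ over all $j$ telescopes to zero, so $M_{ii}=0$ as well. Hence $\delta T_{ij}=a_i+b_j$. Since $\delta T$ is symmetric with zero diagonal, it vanishes. Finally (3.1) gives $0=\delta T_{i-1,i}=2\tanh(J_{e_i})\,\delta J_{e_i}$, so $\delta J=0$.

A polynomial system of bounded size and degree has a bounded number of nonsingular real solutions. They can be computed in a bounded number of operations [21].

### 3.5 Calibration algorithm

**Algorithm 1: calibration of a 4-connected piece.**

- **S1.** Compute the nonsingular real solutions of the system at $u$. Each one starts a branch, with $K$ the set of edges at $u$.
- **S2.** Add the other edges of $K_0$ one at a time, as in Section 3.2. When a new face is reached, branch over the roots of $\Phi_u$ in $(-1,1)$, and extend $T$ by (3.3).
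- **S3.** Add all remaining edges in the same way, now using (3.7) without branching.
- **S4.** Among the completed branches, return the one that minimizes (2.1).

The order of the edges is fixed in advance. A branch is dropped when one of its steps is undefined.

For generic $J$, one branch carries the true values throughout, by Sections 3.2–3.4, and S4 selects it. The number of branches is bounded by an absolute constant. Each has $O(N)$ steps of cost $O(N)$, followed by one evaluation of (2.1). Together with Section 2.3, this proves our first result.

> **Theorem 1.** Let $G$ be any planar graph on $N$ vertices. For generic couplings of arbitrary signs and sizes, $J$ is computed exactly from $G$ and the pair correlations in $O(N^2)$ operations. If $G$ has no 4-connected piece, in particular if it is Bethe-dual, this holds for all $J$, in $O(N)$ operations.

If $J$ is outside the exceptional set, then by analyticity so are its multiples, except at a discrete set of temperatures.

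**Graphs with a vertex of degree three.** If $G$ is 3-connected and $u$ has degree three, no branching is needed. The marginal on $u$ and its neighbours is a four-spin Ising model, which gives the couplings at $u$. Equation (3.1) then gives $T$ on the three faces at $u$, and $\Phi_u$ is linear.

In this case the method works for *every* ferromagnet. The slope of $\Phi_u$ is nonzero by (3.6). For an edge $e$ with both faces reached, some $D(e_i,e)$ is nonzero, because $X$ is not constant on $\Pi_u$. This covers rectangles of the square lattice once their corners are split off.

## 4 Exact correction to the Bethe couplings

With four-spin marginals, propagation is no longer needed. For distinct vertices $u,v,a,b$ and $\sigma=\pm$, define the $2\times2$ determinant
$$\Delta_\sigma=\det\bigl[\mathcal P(s_u=+,\,s_v=\sigma,\,s_a=\alpha,\,s_b=\beta)\bigr]_{\alpha,\beta=\pm}.$$
It has the two expressions
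$$\Delta_\sigma=\tfrac1{64}(1+\sigma\chi_{uv})^2\operatorname{Cov}(s_a,s_b\mid s_u=+,s_v=\sigma),$$
$$\Delta_\sigma=\tfrac1{64}\bigl[(1+\sigma\chi_{uv})(\chi_{ab}+\sigma\chi_{uvab})-(\chi_{ua}+\sigma\chi_{va})(\chi_{ub}+\sigma\chi_{vb})\bigr].$$

Let $L_G$ be the sum of $w(n)2^{\nu(n)}$ over those $n$ with $\partial n=\{u,v,a,b\}$ in which $u,v$ lie in one component and $a,b$ in another. The second expression and (2.2) give
$$\Delta_+-\Delta_-=\tfrac1{32}\bigl(\chi_{uvab}+\chi_{uv}\chi_{ab}-\chi_{ua}\chi_{vb}-\chi_{ub}\chi_{va}\bigr)=\frac{L_G}{16Z_\emptyset^2}.$$
Deleting the edge $uv$ multiplies $Z^2\Delta_\sigma$ by $e^{-2\sigma J_{uv}}$. On any graph we therefore have
$$R(uv;ab):=e^{-2J_{uv}}\Delta_+-e^{2J_{uv}}\Delta_-=\frac{L_{G-uv}}{16Z_\emptyset^2}.\tag{4.1}$$

Call a *linkage* a pair of vertex-disjoint paths in $G-uv$, one from $u$ to $v$ and one from $a$ to $b$. Without a linkage, $R=0$ for all $J$. With a linkage, $R>0$ for every ferromagnet.

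Now let $G$ be 3-connected and plane. Let $f,g$ be the faces of the edge $uv$, and take $a\in f$ and $b\in g$, both different from $u,v$. Then there is no linkage. Otherwise, close the $u$–$v$ path with the edge $uv$, and close the $a$–$b$ path with a curve running through $g$, across that edge, and through $f$. The two closed curves would cross exactly once, which is impossible.

Thus $\Delta_+=e^{4J_{uv}}\Delta_-$. Since $G-\{u,v\}$ is connected, (2.3) shows that $\Delta_+>0$ for ferromagnets, and hence that $\Delta_+\ne0$ generically.

> **Theorem 2.** On a 3-connected plane graph, for every ferromagnet and for generic $J$,
> $$J_{uv}=\operatorname{atanh}\chi_{uv}+\frac14\log\frac{\operatorname{Cov}(s_a,s_b\mid s_u=+,\,s_v=+)}{\operatorname{Cov}(s_a,s_b\mid s_u=+,\,s_v=-)},\tag{4.2}$$
> where $a$ and $b$ are any further vertices of the two faces of $uv$. Consequently, on any given planar graph, such couplings are computed from marginals of at most four spins in $O(N)$ operations.

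The last statement follows by applying (4.2) to the 4-connected pieces and using (2.4). The first term of (4.2) is the Bethe coupling, so the second accounts for all loop corrections.

The formula is also stable under sampling. Suppose $G$ is 3-connected and $|\Delta_\pm|\ge\delta$ for the chosen quadruples. Errors of at most $\rho\le\delta/8$ in the probabilities change each determinant by at most $4\rho$, and each coupling by at most $4\rho/\delta$. By Hoeffding's inequality, $O(\delta^{-2}\epsilon^{-2}\log(N/p))$ independent samples give all couplings within $\epsilon\le1/2$, with probability at least $1-p$.

## 5 Planar model selection

We now assume only that $G$ is planar, and take as data all correlations of order two and four. The arguments are given for ferromagnets, and extended to generic couplings at the end.

### 5.1 Finding the pieces

To test a set $W$ of at most three vertices, fix $x\notin W$. By (2.3), the component of $x$ in $G-W$ consists of $x$ and of those $y$ with $\operatorname{Cov}(s_x,s_y\mid s_W=+)\ne0$. Each test involves at most five spins.

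Trying the sets $W$ by increasing size finds a smallest separator, or certifies 4-connectivity, in $O(N^4)$ operations. The splitting of Section 2.3 thus costs $O(N^5)$. It remains to reconstruct an unknown 4-connected piece $H$.

### 5.2 Finding the faces

Call $(u,v,a,b)$ a *seed* if $uv$ is an edge of $H$, with faces $f\ni a$ and $g\ni b$, and $a,b\notin\{u,v\}$. A seed gives $J_{uv}$ by (4.2), so that $R(uv;\cdot\,\cdot)$ can be evaluated. We show that it also gives a seed for every edge of $f$ and $g$.

**The two faces.** For $a'\notin\{u,v,b\}$,
$$R(uv;a'b)=0\iff a'\in f.\tag{5.1}$$
One direction was proved in Section 4. If $a'\notin f$, then $a'$ and $b$ are joined in $H-f$, by (P1). The boundary of $f$ without $uv$ completes a linkage. The face $g$ is found in the same way.

**Vertices sharing a face.** Let $\Gamma_x$ be the set of vertices other than $x$ that share a face with $x$. It bounds a face of the 3-connected graph $H-x$.

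For $x\in\{u,v,a,b\}$ and $y\notin f\cup g$, let $R^{xy}$ be $R(uv;ab)$ computed under $\mathcal P(\cdot\mid s_x=s_y)$. It involves five spins, and tests for a linkage in $H-uv$ with $x$ and $y$ merged. We claim that
$$R^{xy}=0\iff y\in\Gamma_x.\tag{5.2}$$

If $y\in\Gamma_x$, the two vertices can be merged across a face other than $f$ and $g$. The crossing argument of Section 4 still applies.

Suppose $y\notin\Gamma_x$. By (P1), $H-x-\Gamma_x$ is connected, and every vertex of the induced cycle $\Gamma_x$ has a neighbour in it. By symmetry there are two cases.

- If $x=u$, then $a,v,b$ lie on $\Gamma_u$. Join $a$ to $b$ along $\Gamma_u$ avoiding $v$, and join $y$ to $v$ through $H-u-\Gamma_u$.
- If $x=a$, then $\Gamma_a$ contains the edge $uv$. The face $g$ is another face of $H-a$ containing this edge, so by (P2) it meets $\Gamma_a$ only in $u$ and $v$. Join $u$ to $v$ along $\Gamma_a-uv$, and join $y$ to $b$ in $H-a-\Gamma_a$.

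In both cases we obtain a linkage, which proves (5.2).

The same cases determine $\Gamma_x$ inside $f\cup g$. The sets $\Gamma_u$ and $\Gamma_v$ contain all other vertices of $f\cup g$, while $\Gamma_a\cap(f\cup g)=f\setminus\{a\}$. Any vertex of $f\setminus\{u,v\}$ can play the role of $a$, and likewise for $g$. We therefore know $\Gamma_x$ for every $x\in f\cup g$.

**The adjacent faces.** Take distinct $x,x'\in f$, and suppose that $y\in(\Gamma_x\cap\Gamma_{x'})\setminus f$. We show that some face contains $x$, $x'$ and $y$.

Let $\varphi$ be a face containing $x'$ and $y$. If $x\notin\varphi$, then $\varphi$ and $\Gamma_x$ are distinct faces of $H-x$ sharing $x'$ and $y$. By (P2), $x'y$ is an edge of $\Gamma_x$, and so it borders a face of $H$ at $x$.

The face containing $x,x',y$ differs from $f$, since $y\notin f$. By (P2), $xx'$ is an edge and this is its other face. Conversely, the other face of an edge $xx'$ of $f$ always supplies such a $y$. Hence
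$$xx'\text{ is an edge}\iff(\Gamma_x\cap\Gamma_{x'})\setminus f\ne\emptyset.\tag{5.3}$$
A third vertex of $f$ and any element of this set complete a seed for $xx'$.

### 5.3 Selection algorithm

**Algorithm 2: reconstruction of a planar model.**

- **S1.** Split the model as in Section 5.1, and solve the pieces with at most four vertices directly.
- **S2.** In each other piece, fix $u$ and try every triple $(v,a,b)$ as completing a seed. Explore the faces with (5.1)–(5.3), and compute the couplings with (4.2).
- **S3.** Discard the trials that are undefined, exceed the operation count below, or give a non-planar graph. Keep a remaining trial that minimizes (2.1).
- **S4.** Assemble the pieces with (2.4). The graph is the support of the result.

A true seed reaches every edge, because the dual graph is connected. Each edge and each set $\Gamma_x$ costs $O(N)$ operations. The edges of a face $f$ are found in $O(N|f|)$ operations, by listing for each $y\notin f$ the vertices $x\in f$ with $y\in\Gamma_x$. A trial thus costs $O(N^2)$, including (2.1), and there are $O(N^3)$ trials. One of them produces the true piece, so S3 returns it, whatever the false seeds produce.

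Finally, consider the quantities that must be nonzero during S1 and during the trials started from true seeds. They are finitely many analytic functions of $J$, each positive for ferromagnets, and so they are nonzero for generic $J$. The quantities that must vanish do so for all $J$. These computations therefore follow the same course for generic couplings of arbitrary signs.

> **Theorem 3.** Let $\mathcal P$ be a zero-field Ising model on an unknown planar graph with $N$ vertices. For every ferromagnet, and for generic couplings of arbitrary signs, Algorithm 2 recovers the graph and the couplings exactly from the correlations of order two and four, in $O(N^5)$ operations.

## 6 Conclusion

The zero-field inverse Ising problem can be solved exactly, without iterative optimization, on every planar graph. Pair correlations determine generic couplings one link at a time. Four-spin correlations give a local formula that extends the Bethe solution, and they also reveal the graph.

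These results have limits. They assume that the data come from a planar model, and do not give the best planar approximation of an arbitrary distribution. Theorems 1 and 3 count exact operations and use correlations between distant spins, so we claim no numerical stability for them. The constant in Theorem 1 is large when S2 of Algorithm 1 branches. Structured couplings, such as $\pm J$ disorder, may lie in the exceptional sets. No numerical experiments are reported.

Two questions remain open: whether Theorem 1 holds for every ferromagnet, and whether pair correlations alone suffice in Theorem 3.
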